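\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\RR{\mathbb R}
\DeclareMathOperator{\col}{Col}

\title[Large sets and semialgebraic graphs]{Large sets of vertices and list-colorings of semialgebraic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C15, 05C63}

\begin{document}

\begin{abstract}
Schmerl \cite{sch} characterized by forbidden subgraphs the $\sigma$-algebraic (Theorem~1.3), $\sigma$-semialgebraic (Theorem~1.4) and semialgebraic (Theorem~1.5) graphs whose list-chromatic numbers are countable. We derive all three characterizations from one elementary fact about arbitrary graphs (Theorem~1.2): if the coloring number is uncountable, then there is a notion of large set such that every large set has a large intersection with the neighborhoods of infinitely many vertices. The $\sigma$-algebraic case follows by taking a minimal large algebraic set, and the $\sigma$-semialgebraic case by repeatedly splitting large compact sets.
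\end{abstract}

\maketitle

{\bf \S1.\@ Introduction.} The subject of this paper is a short proof of three theorems of Schmerl \cite{sch}. Terminology is fixed in \S1.1 and \S1.2, earlier proofs are reviewed in \S1.3, and the theorems are stated in \S1.4.

\smallskip

{\it 1.1.\@ Graphs and colorings.} Let $G=(V,E)$ be a graph, with $E\subseteq V^2$ symmetric and irreflexive. We write $N(a)$ for the set of neighbors of $a$. To say that $G$ {\it contains} a graph $H$ means that some subgraph of $G$, not necessarily induced, is isomorphic to $H$.

Call a well-ordering of a set of vertices {\it good} if each of its members has only finitely many earlier neighbors. The {\it coloring number} of $G$ is countable, written $\col(G)\le\aleph_0$, when $V$ has a good well-ordering. The {\it list-chromatic number} is countable, written $\chi_\ell(G)\le\aleph_0$, when for every assignment of countably infinite lists $\Lambda(x)$ to the vertices, colors $\varphi(x)\in\Lambda(x)$ can be chosen so that adjacent vertices get different colors. Coloring greedily along a good well-ordering shows that $\col(G)\le\aleph_0$ implies $\chi_\ell(G)\le\aleph_0$.

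Two kinds of subgraph will be forbidden. One is the complete bipartite graph $K(\kappa,\lambda)$ with parts of sizes $\kappa$ and $\lambda$. For the other, given $s\in\{0,2\}^{<\omega}$, let $I_s$ be the interval of those $x\in[0,1]$ having a ternary expansion that begins with $s$. These are the closed intervals used to construct the middle-thirds set $P$. The {\it Cantor graph} is bipartite, with parts $\{0,2\}^{<\omega}$ and $[0,1]$, and it joins $s$ to $x$ exactly when $x\in I_s$.

The following diagonal argument is the one used in \cite[\S3]{sch}.

\bigskip

{\sc Lemma 1.1}: {\em If $G$ contains a $K(\aleph_0,2^{\aleph_0})$ or a Cantor graph, then $\chi_\ell(G)>\aleph_0$.}

\bigskip

{\it Proof}. In either case there are a countably infinite $A\subseteq V$ and $2^{\aleph_0}$ vertices outside $A$, each with infinitely many neighbors in $A$. (In the Cantor graph, use the points of $P$.) Index these vertices bijectively as $b_h$, for $h\in\omega^A$. Put
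$$
\Lambda(a)=\{a\}\times\omega\quad(a\in A),\qquad
\Lambda(b_h)=\{\langle a,h(a)\rangle: a\in A\cap N(b_h)\},
$$
and choose the other lists arbitrarily. For any coloring from these lists, there is $h$ such that each $a\in A$ gets the color $\langle a,h(a)\rangle$. Then $b_h$ has the same color as one of its neighbors. \qed

\bigskip

{\it 1.2.\@ Algebraic and semialgebraic sets.} A subset of $\RR^n$ is {\it algebraic} if it is the common zero set of some real polynomials. It is {\it semialgebraic} if it is a finite union of sets of the form
$$
\{x: p(x)=0,\ q_1(x)>0,\ \ldots,\ q_k(x)>0\},
$$
where $p,q_1,\ldots,q_k$ are real polynomials. (By Tarski's elimination of quantifiers, these are the sets definable with parameters in the real field.) Each such set is $\sigma$-compact, that is, a countable union of compact sets.

Countable unions of algebraic sets are called {\it $\sigma$-algebraic}, and countable unions of semialgebraic sets are called {\it $\sigma$-semialgebraic}. A graph has one of these properties when both $V\subseteq\RR^n$ and $E\subseteq\RR^{2n}$ do, and then so does every $N(a)$. Adding isolated vertices affects none of the conditions in Theorems~1.3--1.5, so for these graphs we assume that $V=\RR^n$ with $n\ge1$.

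\smallskip

{\it 1.3.\@ Earlier work.} Komj\'ath \cite{k} determined which Euclidean distance graphs with countably many distances have a countable list-chromatic number. Schmerl \cite{sch} generalized this to Theorems~1.3--1.5 below, for which we keep his numbering. His proof of Theorem~1.4 studies the smallest variety through a point that is definable over a real-closed subfield. It uses semialgebraic choice functions and the perfect set theorem for Borel sets. He then deduces Theorem~1.3 from Theorem~1.4 by a further recursion.

Adams \& Zapletal \cite[\S6]{az} found a single obstruction to countable coloring number for all analytic graphs on Polish spaces, by an argument that passes to a forcing extension. Chodounsk\'y \& Zapletal \cite{cz} later treated countable coloring number for analytic graphs by means of a determined infinite game. For arbitrary graphs, Fuchino \cite{f} gave characterizations in terms of elementary submodels. Bowler, Carmesin, Komj\'ath \& Reiher \cite{bckr} gave one by two types of obstruction, using a singular compactness argument. They also applied Fodor's lemma repeatedly to find complete bipartite subgraphs with one finite part.

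\smallskip

{\it 1.4.\@ The theorems.} Our proofs rest on the following statement, which involves neither topology nor definability.

\bigskip

{\sc Theorem 1.2}: {\em Let $G=(V,E)$ be any graph with $\col(G)>\aleph_0$. Then certain subsets of $V$ can be designated as {\em large} in such a way that$:$

{\rm (a)} $V$ is large, and every large set is uncountable$;$

{\rm (b)} a union of countably many sets is large iff one of them is large$;$

{\rm (c)} if $B$ is large, then $B\cap N(a)$ is large for infinitely many $a\in V$.}

\bigskip

Here are Schmerl's three theorems.

\bigskip

{\sc Theorem 1.3}: (Schmerl \cite{sch}) {\em For a $\sigma$-algebraic graph $G$, these conditions are equivalent$:$

$(1)$ $\chi_\ell(G)\le\aleph_0;$

$(2)$ $\col(G)\le\aleph_0;$

$(3)$ $G$ contains no $K(\aleph_0,2^{\aleph_0})$.}

\bigskip

{\sc Theorem 1.4}: (Schmerl \cite{sch}) {\em For a $\sigma$-semialgebraic graph $G$, these conditions are equivalent$:$

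$(1)$ $\chi_\ell(G)\le\aleph_0;$

$(2)$ $\col(G)\le\aleph_0;$

$(3)$ $G$ contains no Cantor graph.}

\bigskip

{\sc Theorem 1.5}: (Schmerl \cite{sch}) {\em For a semialgebraic graph $G$, these conditions are equivalent$:$

$(1)$ $\chi_\ell(G)\le\aleph_0;$

$(2)$ $\col(G)\le\aleph_0;$

$(3)$ for some $m<\omega$, $G$ contains no $K(m,m);$

$(4)$ $G$ contains no $K(2^{\aleph_0},2^{\aleph_0})$.}

\bigskip

The main labor in \cite{sch} is to construct a closure operation such that a vertex outside a closed set has only finitely many neighbors inside it. We avoid this construction by calling a set large when no closure operation works for all of its vertices. Theorem~1.2 then comes almost directly from the definition, and it supplies the successive vertices of the forbidden subgraphs. No real-closed subfields, forcing, games, elementary submodels or singular compactness are needed.

Theorem~1.2 is proved in \S2. Theorems~1.5, 1.4 and 1.3 are deduced from it in \S3, \S4 and \S5, which can be read in any order.

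\bigskip

{\bf \S2.\@ Proving Theorem 1.2 on arbitrary graphs.} A {\it rule} is a function $f$ assigning a countable subset of $V$ to each finite sequence of vertices, including the empty sequence. A set $A\subseteq V$ is {\it $f$-closed} if $f(\bar x)\subseteq A$ for all finite sequences $\bar x$ from $A$. Applying $f$ repeatedly, $\omega$ times, shows that each $X\subseteq V$ has a least $f$-closed superset, of size at most $|X|+\aleph_0$. The union of a nonempty chain of $f$-closed sets is $f$-closed.

Say that $f$ {\it controls} the set $B\subseteq V$ if
\begin{quote}
whenever $A$ is $f$-closed and $b\in B$ has infinitely many neighbors in $A$, then $b\in A$.
\end{quote}
A set is {\it small} if some rule controls it, and is {\it large} otherwise.

Two classical devices appear in the proof. The argument for (c) is the diagonalization that proves Fodor's lemma for stationary families of sets (cf.\ Jech \cite{j}). The induction in (a) is the standard one for coloring numbers, as in Erd\H{o}s \& Hajnal \cite{eh} and \cite[\S2]{sch}.

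\bigskip

{\it Proof of Theorem 1.2}. (b) A rule that controls a set controls its subsets. If $f_i$ controls $B_i$ for each $i<\omega$, then the rule $\bar x\mapsto\bigcup_i f_i(\bar x)$ controls $\bigcup_iB_i$.

\smallskip

(c) Suppose that $F=\{a\in V: B\cap N(a)\mbox{ is large}\}$ is finite. For each $a\notin F$, choose a rule $f_a$ controlling $B\cap N(a)$. Define
$$
f(a,\bar x)=f_a(\bar x)\qquad(a\notin F),
$$
and let $f$ have the value $\varnothing$ on all other sequences. Let $A$ be $f$-closed, and let $b\in B$ have infinitely many neighbors in $A$. One of these neighbors, say $a$, is not in $F$. Then $A$ is $f_a$-closed and $b\in B\cap N(a)$, so $b\in A$. Thus $f$ controls $B$, and $B$ is small.

\smallskip

(a) A countable set $B$ is controlled by the rule with constant value $B$.

Suppose that some rule $f$ controls $V$. We show by induction on $|X|$ that every $X\subseteq V$ has a good well-ordering, contrary to $\col(G)>\aleph_0$. If $X$ is countable, order it in type at most $\omega$. Otherwise, write $X=\{x_\alpha:\alpha<\kappa\}$ with $\kappa=|X|$. Let $A_\alpha$ be the least $f$-closed superset of $\{x_\beta:\beta\le\alpha\}$, and let $A_{<\alpha}=\bigcup_{\beta<\alpha}A_\beta$. The sets
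$$
X_\alpha=X\cap(A_\alpha\setminus A_{<\alpha})\qquad(\alpha<\kappa)
$$
partition $X$. Each has size less than $\kappa$, and hence has a good well-ordering. Concatenate these orderings in order of $\alpha$. Since $A_{<\alpha}$ is empty or $f$-closed, a vertex of $X_\alpha$ has only finitely many neighbors in $A_{<\alpha}$. So the concatenation is good. \qed

\bigskip

From now on we use only (a), (b) and (c). Note that, by (a) and (b), supersets of large sets are large, and a large set stays large when a small set, in particular a finite set, is removed.

\bigskip

{\bf \S3.\@ Proving Theorem 1.5 on semialgebraic graphs.} Besides Theorem~1.2, this case needs a passage from finite to infinite complete bipartite subgraphs. Schmerl quotes it from \cite[Lemma~4.2]{grid}, and we include a proof. No novelty is claimed for this step: a general version is due to Bukh \& Matou\v{s}ek \cite[Theorem~1.9]{bm}, to whom we also credit the method.

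We use Milnor's bound \cite[Theorem~2]{m}: {\em the common zero set in $\RR^n$ of polynomials of degree at most $d$, where $d\ge1$, has at most $d(2d-1)^{n-1}$ connected components.} The family of polynomials may be infinite, since it can be replaced by a basis of its linear span.

\bigskip

{\sc Lemma 3.1}: {\em If a semialgebraic graph contains a $K(m,m)$ for every $m<\omega$, then it contains a $K(2^{\aleph_0},2^{\aleph_0})$ with semialgebraic parts.}

\bigskip

{\it Proof}. Write $E$ as a union of $r$ pieces of the form $\{p=0\}\cap O$, where $p(x,y)$ is a polynomial and $O$ is open. For every $k$, some piece includes a product of two $k$-element sets. Indeed, take $A'\times B'\subseteq E$ with $|A'|=rk$ and $|B'|=kr^{rk}$, and label each pair by a piece containing it. Some $k$ members of $B'$ induce the same labeling of $A'$, and this labeling is constant on some $k$ members of $A'$.

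Hence a single piece $\{p=0\}\cap O$ works for all $k$. Let $d\ge1$ bound the degree of $p$, and choose $A\times B$ inside this piece with $|A|,|B|>d(2d-1)^{n-1}$. Put
\begin{align*}
Y&=\{y\in\RR^n: p(x,y)=0\mbox{ for all }x\in A\},\\
X&=\{x\in\RR^n: p(x,y)=0\mbox{ for all }y\in Y\}.
\end{align*}
Then $A\subseteq X$, $B\subseteq Y$, and $p$ vanishes on $X\times Y$.

By Milnor's bound, some $a\in A$ shares a component of $X$ with another point. On this component, the distance from $a$ takes all sufficiently small positive values. So every ball about $a$ contains $2^{\aleph_0}$ points of $X$. Choose $b\in B$ in the same way for $Y$. As $\langle a,b\rangle\in O$, there are open balls $U$ about $a$ and $W$ about $b$ with $U\times W\subseteq O$. Thus $(X\cap U)\times(Y\cap W)\subseteq E$. The two factors are disjoint because $E$ is irreflexive. \qed

\bigskip

{\it Proof of Theorem 1.5}. We have $(2)\Longrightarrow(1)\Longrightarrow(4)$ by \S1.1, and $(4)\Longrightarrow(3)$ by Lemma~3.1. For $(3)\Longrightarrow(2)$, suppose that $\col(G)>\aleph_0$ and $m<\omega$. Starting with $V$ and applying (c) $m$ times, we get distinct $a_1,\ldots,a_m$ such that $N(a_1)\cap\cdots\cap N(a_m)$ is large, hence infinite. So $G$ contains a $K(m,m)$. \qed

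\bigskip

{\bf \S4.\@ Proving Theorem 1.4 on $\sigma$-semialgebraic graphs.} The only consequence of $\sigma$-semialgebraicity that we need is that every $N(a)$ is $\sigma$-compact.

Write $3=\{0,1,2\}$. Let $T$ be the bipartite graph with parts $3^{<\omega}$ and $3^\omega$ in which each $t\in3^\omega$ is joined to its initial segments $t|k$.

The graph $T$ contains a Cantor graph. To see this, send each $s\in\{0,2\}^{<\omega}$ to itself, and send each $x\in[0,1]$ to a ternary expansion $t(x)$, chosen without the digit $1$ if $x\in P$. This map is one-to-one. Suppose that $x\in I_s$. If $x\in P$, then $t(x)$ begins with $s$ because the intervals $I_{s'}$ with $|s'|=|s|$ are pairwise disjoint. If $x\notin P$, then $x$ is interior to $I_s$, so all of its expansions begin with $s$.

\bigskip

{\it Proof of Theorem 1.4}. By \S1.1, $(2)\Longrightarrow(1)\Longrightarrow(3)$. It therefore suffices to assume that $\col(G)>\aleph_0$ and to find a copy of $T$ in $G$.

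\smallskip

{\sf Claim}: {\em Every large $\sigma$-compact set has three pairwise disjoint large compact subsets.}

\smallskip

By (b), it has a large compact subset $X$. Delete from $X$ every rational open ball whose intersection with $X$ is small. By (b), what remains is large, so it contains three distinct points. Intersecting $X$ with pairwise disjoint closed balls about these points proves the claim.

\smallskip

We now choose vertices $a_s$ and large, topologically closed sets $B_s$ for $s\in3^{<\omega}$. Begin with $B_\varnothing=\RR^n$, and treat the sequences $s$ one at a time, shorter ones first. When $s$ is reached, $B_s$ is already defined. By (c), choose $a_s$, different from all earlier $a_r$, so that $B_s\cap N(a_s)$ is large. The set
\begin{equation}\tag{$*$}
\bigl(B_s\cap N(a_s)\bigr)\setminus\{a_r: r\mbox{ has been reached}\}
\end{equation}
is large and $\sigma$-compact. Let $B_{s0},B_{s1},B_{s2}$ be pairwise disjoint large compact subsets of it.

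For each $t\in3^\omega$, compactness gives a point $b_t\in\bigcap_{k<\omega}B_{t|k}$. The $b_t$ are distinct, since $B_{s0},B_{s1},B_{s2}$ are always disjoint. No $b_t$ equals any $a_r$, since $a_r\notin B_{t|k}$ for all sufficiently large $k$. Finally, $b_t\in B_{t|(k+1)}\subseteq N(a_{t|k})$ for every $k$. So the $a_s$ and $b_t$ form a copy of $T$. \qed

\bigskip

The rest of this section is not needed for Schmerl's theorems. It shows that the same argument covers the analytic graphs of \cite{az}, and that only the individual neighborhoods have to be analytic.

\bigskip

{\sc Theorem 4.1}: (after Adams \& Zapletal \cite{az}) {\em The conditions in Theorem~$1.4$ are equivalent for every graph on a Polish space $V$ in which each $N(a)$ is analytic.}

\bigskip

{\it Proof}. Again assume that $\col(G)>\aleph_0$. Fix a complete compatible metric. For each nonempty $N(a)$, fix a continuous surjection $g_a:\omega^\omega\to N(a)$. For $u\in\omega^{<\omega}$, let $N(a,u)=\{g_a(z):u\subseteq z\}$, so that $N(a,u)=\bigcup_{i<\omega}N(a,ui)$.

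Repeat the recursion from $B_\varnothing=V$, no longer requiring $B_s$ to be closed. At stage $s$, let $u_{s,s}=\varnothing$. Use (b), once for each $r\subsetneq s$, to shrink $(*)$ to a large set
$$
X_s\subseteq\bigcap_{r\subseteq s}N(a_r,u_{r,s}),
$$
where, for $r\subsetneq s$, the sequence $u_{r,s}$ extends $u_{r,s^-}$ by one term, $s^-$ being $s$ without its last term. As in the claim, using a countable base, find pairwise disjoint closed balls $D_{s0},D_{s1},D_{s2}$, centered in $X_s$, such that each $B_{si}=X_s\cap D_{si}$ is large. Take them of radius at most $2^{-|s|}$ and missing all the $a_r$ chosen so far.

Given $t\in3^\omega$, pick $x_k\in B_{t|(k+1)}$ for each $k$. This Cauchy sequence has a limit $b_t$, which lies in every $D_{t|(k+1)}$. So the $b_t$ differ from each other and from all the $a_r$. If $r\subseteq t$ and $k\ge|r|$, then $x_k=g_{a_r}(z_k)$ for some $z_k\supseteq u_{r,t|k}$. The $z_k$ converge to $z=\bigcup_{k\ge|r|}u_{r,t|k}$, and therefore $b_t=g_{a_r}(z)\in N(a_r)$. Thus $G$ contains $T$. \qed

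\bigskip

{\bf \S5.\@ Proving Theorem 1.3 on $\sigma$-algebraic graphs.} As in \cite[\S4]{sch}, the algebraic ingredient is the Hilbert Basis Theorem. We use it in the form that every nonempty family of algebraic subsets of $\RR^n$ has a minimal member.

\bigskip

{\it Proof of Theorem 1.3}. By \S1.1, $(2)\Longrightarrow(1)\Longrightarrow(3)$. Suppose that $\col(G)>\aleph_0$. Since $\RR^n$ is large, there is a minimal large algebraic set $X$. It is an uncountable closed subset of $\RR^n$, so $|X|=2^{\aleph_0}$ by the Cantor--Bendixson theorem.

By (c), $X\cap N(a)$ is large for infinitely many $a$. For each such $a$, (b) gives an algebraic set $Z\subseteq N(a)$ with $X\cap Z$ large. By minimality, $X\cap Z=X$. Hence $X\subseteq N(a)$, and in particular $a\notin X$. So $G$ contains a $K(\aleph_0,2^{\aleph_0})$. \qed

\end{document}
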